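\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pref}{Pref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Linear trees beyond regular numeration languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rigo and Stipulanti proved that, for a prefix-closed regular numeration language, the kernel of a sequence generates a finitely generated module exactly when the numeration tree decorated by the sequence is linear. They took linearity as the definition of regularity in a rational base $\frac pq$, where no suitable kernel was known.

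We remove the assumption that the language is regular. For every prefix-closed language and every commutative ring of scalars, a decorated tree is linear if and only if a kernel defined on its finite factors generates a finitely generated module over an algebra attached to the language.

We then characterize $\frac pq$-regular sequences as the restrictions of recognizable series satisfying a continuity condition on the $q$-adic integers. For series given by invertible matrices, this becomes a decidable criterion, which is always met when $p>2q$. We prove the conjecture that $(n^d)_{n\ge0}$ is regular in every rational base, and we determine all regular polynomial sequences. Finally, we show that $\frac pq$-regular sequences are never closed under addition, and that no recognizable series over a commutative semiring has the numeration language as its support.
\end{abstract}

\maketitle

\section{Introduction}

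A sequence $(x_n)_{n\ge0}$ is $k$-regular, in the sense of Allouche and Shallit \cite{AS}, when its $k$-kernel, made of the subsequences $(x_{k^jn+r})_{n\ge0}$ with $0\le r<k^j$, generates a finitely generated module. Equivalently, $x_n$ is obtained from the base-$k$ expansion of $n$ by a product of matrices, that is, by a recognizable series \cite{BR}. Following work of Rigo and Maes \cite{RM}, Charlier, Cisternino and Stipulanti \cite{CCS} extended both descriptions to abstract numeration systems with a prefix-closed regular language.

Rigo and Stipulanti \cite{RS} gave a third description. Write the terms of the sequence on the nodes of the numeration tree, and call the result \emph{linear} if the last level of each subtree of some fixed height is a linear function of the other levels, with coefficients depending only on the shape of the subtree. Their main theorem says that, for a prefix-closed regular language, linearity is equivalent to finite generation of the kernel module. The languages of the rational bases $\frac pq$ of \cite{AFS} are not regular, and the equivalence fails for them. Linearity is therefore adopted in \cite{RS} as the \emph{definition} of a $\frac pq$-regular sequence. In this setting, no description by a kernel was available, and the link with matrix products was known in one direction only.

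A small example shows that something new happens. In base $\frac32$, the sequences $(1)_{n\ge0}$ and $(n)_{n\ge0}$ are regular. Now take their sum
$$(n+1)_{n\ge0}=1,2,3,4,5,\ldots.$$
For every $h$, infinitely many nodes are followed by a branchless path labeled $1^{h-1}$ and then by an edge labeled $0$. If such a node carries the value $m$, the values along this path are
$$m,\quad \tfrac32m,\quad\ldots,\quad \left(\tfrac32\right)^{h-1}m,\quad \left(\tfrac32\right)^{h}m-\tfrac12 .$$
No linear combination of the first $h$ terms gives the last one for all these $m$. So $(n+1)_{n\ge0}$ is not $\frac32$-regular, and any characterization must allow for a class that is not closed under addition.

Our first result, Theorem~\ref{thm:kernel}, extends the main theorem of \cite{RS} to \emph{all} prefix-closed languages. We define the kernel on the finite factors of the tree, and we let the shape of a factor act as a scalar. Linearity is then again equivalent to finite generation. For a regular language we recover the theorem of \cite{RS}, without its Noetherian hypothesis.

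Our second result restores the description by series in rational bases. Each $q$-adic integer determines a limit of subtrees of the numeration tree. Theorem~\ref{thm:series} says that a sequence is $\frac pq$-regular exactly when it has a linear representation for which the module spanned along these limit trees is locally constant. For invertible matrices, Theorem~\ref{thm:inv} shows that periodic branchless paths, like the one above, are the only obstruction. The resulting condition is known in control theory as pathwise observability \cite{BE}. For singular matrices we obtain a characterization but no algorithm; Remark~\ref{rem:hard} explains the difficulty.

These results settle two problems left open in \cite{RS}: the conjecture on polynomial sequences in non-expanding bases, and the closing question on supports of recognizable series. They also correct two statements made there, namely that $\frac pq$-regular sequences form a module and that counting occurrences of a word always gives a $\frac pq$-regular sequence. All our references are to the first arXiv version of \cite{RS}, and our proofs do not depend on its results.

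Here is the plan. Section~\ref{sec:trees} fixes the notation. In Section~\ref{sec:kernel}, we introduce the factor kernel and prove the general equivalence. Section~\ref{sec:limit} describes the limit trees of a rational base. In Section~\ref{sec:series}, we characterize $\frac pq$-regular sequences by linear representations, and then treat polynomials and counting sequences. Section~\ref{sec:fail} shows that no kernel with Noetherian scalars can describe $\frac pq$-regularity, and answers the question on supports.

\section{Trees and decorations}\label{sec:trees}

Let $L$ be an infinite prefix-closed language over a finite ordered alphabet $A$. Listing $L$ in radix order gives a numeration system $S$ and mutually inverse bijections $\rep:\mathbb N\to L$ and $\val:L\to\mathbb N$. We index sequences by words as well as by integers, so that $x_w=x_{\val(w)}$. Throughout, $\mathbb L\subseteq\mathbb K$ are nonzero commutative rings and $\mathbf x\in\mathbb K^{\mathbb N}$.

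We identify a labeled tree with the set of labels of the paths leaving its root. For $w\in L$ and $h\ge0$, put
$$T[w]=\{u\in A^*\mid wu\in L\},\qquad T[w,h]=T[w]\cap A^{\le h}.$$
The sets $T[w,h]$ are the \emph{factors of height $h$}. There are finitely many of them for each $h$. The tree of $L$ in which each node $w$ carries the value $x_w$ is denoted by $T_{\mathbf x}(L)$.

\begin{definition}[\cite{RS}]
Let $h\ge1$. The tree $T_{\mathbf x}(L)$ is \emph{$(\mathbb L,h)$-linear}, or \emph{$h$-linear}, if for each factor $t$ of height $h$ and each $u\in t\cap A^h$ there are constants $c_{t,u,v}\in\mathbb L$ such that
\begin{equation}\label{eq:lin}
x_{wu}=\sum_{v\in t,\ |v|<h}c_{t,u,v}\,x_{wv}\qquad\text{for all $w\in L$ with }T[w,h]=t .
\end{equation}
It is \emph{linear} if it is $h$-linear for some $h$.
\end{definition}

For $u\in A^*$, let $\tau(\mathbf x,u):L\to\mathbb K$ send $w$ to $x_{wu}$ if $wu\in L$, and to $0$ otherwise. These maps form the \emph{$S$-kernel} of $\mathbf x$ \cite{CCS}. We call $\mathbf x$ \emph{$(\mathbb L,S)$-regular} if they generate a finitely generated $\mathbb L$-module. The main theorem of \cite{RS} states that, if $L$ is regular and $\mathbb L$ is Noetherian, then $\mathbf x$ is $(\mathbb L,S)$-regular if and only if $T_{\mathbf x}(L)$ is linear.

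\section{Linear trees, one more kernel}\label{sec:kernel}

The argument of \cite{RS} splits the $S$-kernel according to the factors of one fixed height. It needs $L$ to be regular so that the factor at a node determines the factors at its children. We keep the idea of splitting, but we let the height be a second variable.

\begin{definition}
For $u\in A^*$, define $\kappa(\mathbf x,u):L\times\mathbb N\to\mathbb K$ by
$$\kappa(\mathbf x,u)(w,n)=\begin{cases}x_{wu},&\text{if }u\in T[w,n];\\0,&\text{otherwise.}\end{cases}$$
These maps form the \emph{factor kernel} of $\mathbf x$. Let $\mathbf 1$ be the constant sequence $1$ and put $e_u=\kappa(\mathbf 1,u)$. The \emph{shape algebra} $\mathcal A_L$ is the $\mathbb L$-algebra generated by the maps $e_u$, under pointwise operations. We let $\mathcal M(\mathbf x)$ denote the $\mathcal A_L$-module generated by the factor kernel of $\mathbf x$.
\end{definition}

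The algebra $\mathcal A_L$ does not depend on $\mathbf x$. For $f\in\mathcal A_L$, the value $f(w,n)$ lies in $\mathbb L$ and depends only on the set $T[w,n]$, because this is true of the generators.

\begin{theorem}\label{thm:kernel}
Let $L$ be any infinite prefix-closed language and let $h\ge1$. The tree $T_{\mathbf x}(L)$ is $(\mathbb L,h)$-linear if and only if $\mathcal M(\mathbf x)$ is generated by the maps $\kappa(\mathbf x,v)$ with $|v|<h$. In particular, $T_{\mathbf x}(L)$ is linear if and only if $\mathcal M(\mathbf x)$ is finitely generated.
\end{theorem}

\begin{proof}
Suppose that these maps generate $\mathcal M(\mathbf x)$. For $u\in A^h$, write
$$\kappa(\mathbf x,u)=\sum_{|v|<h}f_v\,\kappa(\mathbf x,v),\qquad f_v\in\mathcal A_L.$$
Evaluate this at $(w,h)$, where $T[w,h]=t$ and $u\in t$. The terms with $v\notin t$ vanish, and $f_v(w,h)$ depends only on $t$. This gives \eqref{eq:lin}.

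Conversely, suppose that the tree is $h$-linear. Let $y=zu$ with $|u|=h$. For each factor $t$ of height $h$ containing $u$, put
$$f_t=\prod_{v\in t}e_{zv}\prod_{v\in A^{\le h}\setminus t}(1-e_{zv})\in\mathcal A_L .$$
We claim that
\begin{equation}\label{eq:reduce}
\kappa(\mathbf x,y)=\sum_{t\ni u}\ \sum_{v\in t,\ |v|<h}c_{t,u,v}\,f_t\,\kappa(\mathbf x,zv).
\end{equation}
Fix $(w,n)$. If $y\notin T[w,n]$, both sides vanish, since $e_y$ occurs in each product $f_t$. Otherwise $wy\in L$ and $n\ge|z|+h$. For $|v|\le h$, we then have $e_{zv}(w,n)=1$ exactly when $v\in T[wz,h]$. So $f_t(w,n)$ equals $1$ for $t=T[wz,h]$ and $0$ for every other $t$, and \eqref{eq:reduce} is relation \eqref{eq:lin} at the node $wz$.

All the words $zv$ in \eqref{eq:reduce} are shorter than $y$. Induction on $|y|$ proves the first statement. The second one follows because every generating set of a finitely generated module contains a finite generating set.
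\end{proof}

Evaluating at $(w,n)$ yields a consequence that we will use twice. If the tree is $h$-linear, $t$ is a factor of any height $n$ and $y\in t$, then there are constants $c_v\in\mathbb L$ such that
\begin{equation}\label{eq:deep}
x_{wy}=\sum_{v\in t,\ |v|<h}c_v\,x_{wv}\qquad\text{for all $w\in L$ with }T[w,n]=t.
\end{equation}

\begin{example}
Let $\mathbf s$ be the sum-of-digits sequence in base $\frac32$ and let $\mathbb L=\mathbb Q$. Its tree is $2$-linear, although $\mathbf s$ is not $S$-regular \cite{RS}. The module $\mathcal M(\mathbf s)$ is generated by the four maps $\kappa(\mathbf s,v)$ with $v\in\{\varepsilon,0,1,2\}$. For instance,
$$\kappa(\mathbf s,12)=e_{12}\,\bigl(3\kappa(\mathbf s,1)-2\kappa(\mathbf s,\varepsilon)\bigr).$$
\end{example}

We now recover the theorem of \cite{RS} over any commutative ring, and we see that its original form holds for regular languages only.

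\begin{corollary}
The language $L$ is regular if and only if the $(\mathbb L,S)$-regular sequences are exactly those whose tree is linear.
\end{corollary}

\begin{proof}
If $\mathbf x$ is $(\mathbb L,S)$-regular, then for some $h$ every $\tau(\mathbf x,u)$ is an $\mathbb L$-linear combination of the $\tau(\mathbf x,v)$ with $|v|<h$. Evaluating at $w$ gives \eqref{eq:lin}. As noted in \cite{RS}, this holds for every $L$.

Assume that $L$ is regular and that $T_{\mathbf x}(L)$ is $h$-linear. The finitely many constants in \eqref{eq:lin} generate a Noetherian subring $\mathbb L_0$ of $\mathbb L$. Apply Theorem~\ref{thm:kernel} over $\mathbb L_0$ and let $n$ tend to infinity. The value $\kappa(\mathbf x,u)(w,n)$ stabilizes to $\tau(\mathbf x,u)(w)$, and each element of $\mathcal A_L$ stabilizes to a function of $T[w]$. There are finitely many sets $T[w]$. Let $\chi_1,\ldots,\chi_r$ be the characteristic functions of the corresponding classes of words. Then the $S$-kernel lies in the $\mathbb L_0$-module generated by the finitely many maps $\chi_j\,\tau(\mathbf x,v)$ with $|v|<h$. So its $\mathbb L_0$-span is finitely generated, and the same elements generate its $\mathbb L$-span.

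Conversely, the tree decorated by $\mathbf 1$ is $1$-linear. If $\mathbf 1$ is $(\mathbb L,S)$-regular, then for some $h$ the values $\tau(\mathbf 1,v)(w)$ with $|v|<h$ determine all the values $\tau(\mathbf 1,u)(w)$. This means that $T[w,h-1]$ determines $T[w]$. So $L$ has finitely many left quotients and is regular.
\end{proof}

\section{Limit trees of a rational base}\label{sec:limit}

From now on, $p>q\ge2$ are coprime and $A=\{0,\ldots,p-1\}$. Let $\mathbb Z_q=\varprojlim\mathbb Z/q^h\mathbb Z$ be the compact ring of $q$-adic integers; $q$ need not be prime. For $\xi\in\mathbb Z_q$ and $a\in A$, put
$$\xi\cdot a=\frac{p\xi+a}{q}\qquad\text{whenever }p\xi+a\in q\mathbb Z_q,$$
and extend this partial action to words. The \emph{limit tree} $T_\xi$ is the set of words $u$ for which $\xi\cdot u$ is defined.

The numeration language $L=L_{\frac pq}$ consists of the words of $T_0$ that do not start with $0$, and $\val(w)=0\cdot w$; see \cite{AFS}. Thus $T[w]=T_{\val(w)}$ for $w\ne\varepsilon$. Following \cite{RS}, we say that $\mathbf x$ is \emph{$(\mathbb L,\frac pq)$-regular} if $T_{\mathbf x}(L)$ is linear over $\mathbb L$.

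The next lemma is the $q$-adic form of a well-known property; see \cite[Lemme~4.14]{Mar}.

\begin{lemma}\label{lem:class}
For every word $u$, the set $C_u=\{\xi\in\mathbb Z_q\mid u\in T_\xi\}$ is a residue class modulo $q^{|u|}$.
\end{lemma}

\begin{proof}
Let $u=a_1\cdots a_h$. By induction on $h$, the element $\xi\cdot u$ is defined exactly when $q^h$ divides $p^h\xi+\sum_{i=1}^ha_ip^{h-i}q^{i-1}$, and it is then the quotient. Since $p$ is invertible modulo $q^h$, the claim follows.
\end{proof}

So $T_\xi\cap A^{\le h}$ depends only on $\xi$ modulo $q^h$, and any one of its words $u$ of length $h$ determines it. We denote this finite tree by $t_u$. It equals $T[w,h]$ for every $w\neq\varepsilon$ with $wu\in L$.

The labels leaving a node of $T_\xi$ form a full residue class modulo $q$ in $A$. In particular, every node has a child with a nonzero label. The labels leaving the root of $L$ are the \emph{positive} multiples of $q$ in $A$, so for $h\ge1$ the factor $T[\varepsilon,h]$ occurs at no other node.

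A letter is alone in its residue class exactly when it belongs to
$$D=\{a\in A\mid p-q\le a\le q-1\}.$$
The set $D$ is empty if and only if $p>2q$; these are the bases called \emph{expanding} in \cite{RS}. We have $D=\{q-1\}$ when $p=2q-1$, and $D$ has at least two elements when $p<2q-1$.

Call a language \emph{dense} if every word of $A^*$ occurs as a block in one of its words. The language $L$ is dense, because each $C_u$ contains a positive integer. We write $\Pref(\mathbf a)$ for the set of finite prefixes of an infinite word $\mathbf a$.

\begin{lemma}\label{lem:dich}
Let $\xi\in\mathbb Z_q$. Either $T_\xi$ is dense, or there are $u\in T_\xi$ and $\mathbf a\in D^{\mathbb N}$ such that $T_{\xi\cdot u}=\Pref(\mathbf a)$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the number of words of length $j$ in $T_\xi$. We claim that the corresponding elements $\xi\cdot u$ are $\xi_j,\xi_j+1,\ldots,\xi_j+\ell_j-1$ for some $\xi_j\in\mathbb Z_q$. Assume this for $j$. The map $(i,a)\mapsto m=pi+a$ is a bijection from $\{0,\ldots,\ell_j-1\}\times A$ to $\{0,\ldots,p\ell_j-1\}$. Hence the elements on level $j+1$ are the $(p\xi_j+m)/q$, where $m$ runs through one residue class modulo $q$ in this interval. They are again consecutive.

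The sequence $(\ell_j)$ is non-decreasing. If it is unbounded, then for every word $y$ some level meets $C_y$, so $T_\xi$ is dense. If it is bounded, then all nodes beyond some level have a single child, and the corresponding labels lie in $D$.
\end{proof}

\section{Which linear representations give $\frac pq$-regular sequences?}\label{sec:series}

In this section we take $\mathbb L=\mathbb K$. A \emph{linear representation} $(\lambda,\mu,\gamma)$ of dimension $d$ consists of a row vector $\lambda$, a monoid morphism $\mu:A^*\to\mathbb K^{d\times d}$ and a column vector $\gamma$. It defines the \emph{recognizable series} $w\mapsto\lambda\mu(w)\gamma$. We say that it \emph{computes} $\mathbf x$ if $x_w=\lambda\mu(w)\gamma$ for all $w\in L$. Nothing is required of the words outside $L$. For $\xi\in\mathbb Z_q$, put
$$E_\xi=\langle\mu(u)\gamma\mid u\in T_\xi\rangle_{\mathbb K},\qquad E_{\xi,h}=\langle\mu(u)\gamma\mid u\in T_\xi,\ |u|\le h\rangle_{\mathbb K}.$$
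The module $E_{\xi,h}$ depends only on $\xi$ modulo $q^h$.

It is shown in \cite[Section~6]{RS} that a $\frac pq$-regular sequence can be evaluated by multiplying matrices chosen through a sliding window. The following theorem identifies the condition needed for a converse.

\begin{theorem}\label{thm:series}
Let $\mathbb K$ be a Noetherian ring. A sequence is $(\mathbb K,\frac pq)$-regular if and only if it is computed by a linear representation for which the map $\xi\mapsto E_\xi$ is locally constant on $\mathbb Z_q$.
\end{theorem}

\begin{proof}
Let $T_{\mathbf x}(L)$ be $h$-linear. For $u\in A^h$, write $c_{u,v}=c_{t_u,u,v}$. Let $\mathcal F$ be the module of all maps $f:A^*\to\mathbb K$ such that
\begin{equation}\label{eq:F}
f(zu)=\sum_{v\in t_u,\ |v|<h}c_{u,v}\,f(zv)\qquad\text{for all }z\in A^+,\ u\in A^h .
\end{equation}
A word of length greater than $h$ has exactly one factorization $zu$ of this kind, and the words $zv$ are shorter. So restriction to $A^{\le h}$ is an isomorphism from $\mathcal F$ onto a free module of finite rank. We regard the elements of $\mathcal F$ as row vectors.

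The module $\mathcal F$ is stable under the maps $\mu(a)$ that send $f$ to $y\mapsto f(ay)$. Let $\gamma$ be evaluation at $\varepsilon$. Then $\mu(y)\gamma$ is evaluation at $y$. Choose $\lambda\in\mathcal F$ that agrees with $\mathbf x$ on $L\cap A^{\le h}$. If $zu\in L$ with $z\neq\varepsilon$ and $|u|=h$, then $T[z,h]=t_u$. By \eqref{eq:lin}, \eqref{eq:F} and induction on the length, $\lambda$ agrees with $\mathbf x$ on all of $L$. So $(\lambda,\mu,\gamma)$ computes $\mathbf x$.

Similarly, if $zu\in T_\xi$ with $z\neq\varepsilon$ and $|u|=h$, then $zv\in T_\xi$ for all $v\in t_u$, and \eqref{eq:F} expresses $\mu(zu)\gamma$ in terms of the vectors $\mu(zv)\gamma$. Hence $E_\xi=E_{\xi,h}$, which is locally constant.

Conversely, suppose that $(\lambda,\mu,\gamma)$ computes $\mathbf x$ and that $\xi\mapsto E_\xi$ is locally constant. Given $\xi$, choose $j$ so large that $E_\xi=E_{\xi,j}$ and that $E_\eta=E_\xi$ for all $\eta\equiv\xi\pmod{q^j}$. For these $\eta$ we get $E_\eta=E_{\xi,j}=E_{\eta,j}$. By compactness, there is $h_0$ such that $E_\xi=E_{\xi,h_0}$ for all $\xi$.

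Let $h>h_0$ and $u\in A^h$. Taking $\xi\in C_u$, we see that $\mu(u)\gamma$ is a linear combination of the $\mu(v)\gamma$ with $v\in t_u$ and $|v|<h$. Multiplying by $\lambda\mu(w)$ gives \eqref{eq:lin} at every node $w\ne\varepsilon$. The factor at the root occurs nowhere else, so there \eqref{eq:lin} only asks that $x_u$ lie in the ideal generated by the $x_v$ with $v\in L$ and $|v|<h$. As $\mathbb K$ is Noetherian, this holds for large $h$.
\end{proof}

\subsection{Invertible representations}

Let $\mathbb K$ be a field. A representation is \emph{invertible} if all the matrices $\mu(a)$ are invertible. It is \emph{minimal} if the vectors $\lambda\mu(w)$, $w\in A^*$, span the space of rows and the vectors $\mu(w)\gamma$, $w\in A^*$, span the space of columns. The usual minimization \cite[Chapter~2]{BR} passes to a stable subspace and then to a quotient, so it preserves invertibility. Sequences with an invertible representation include polynomials in $n$, the sum of digits, and the outputs of permutation automata.

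The key point is that a dense prefix-closed language sees the whole of an invertible representation, even after we prescribe which word must come next.

\begin{lemma}\label{lem:dense}
Let $P\subseteq A^*$ be dense and prefix-closed, and let all $\mu(a)$ be invertible. For every row vector $\nu$ and every word $y$,
$$\langle\nu\mu(w)\mid wy\in P\rangle_{\mathbb K}=\langle\nu\mu(w)\mid w\in A^*\rangle_{\mathbb K}.$$
\end{lemma}

\begin{proof}
For words $z$ and $s$, put $W(z,s)=\langle\nu\mu(w)\mid w\in A^*z,\ ws\in P\rangle_{\mathbb K}$. We have
$$W(zs,\varepsilon)=W(z,s)\mu(s),\qquad W(z,s)\subseteq W(z,\varepsilon),\qquad W(z,s)\subseteq W(\varepsilon,s),$$
where the first inclusion holds because $P$ is prefix-closed.

Let $m$ be the least dimension of a space $W(z,s)$. By the equality above, it is attained by a space of the form $W=W(z,\varepsilon)$. For any word $s$, the first inclusion and the choice of $m$ give $W(z,s)=W$. So $W(zs,\varepsilon)=W\mu(s)$ also has dimension $m$, and the same argument gives $W(zs,y)=W\mu(s)$. Therefore
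$$W(\varepsilon,y)\supseteq W':=\sum_{s\in A^*}W\mu(s).$$
The finite-dimensional space $W'$ is stable under each $\mu(a)$, hence under each $\mu(a)^{-1}$. Since $P$ is dense and prefix-closed, some $w\in P$ ends with $z$, and then $\nu\mu(w)\in W\subseteq W'$. It follows that $\nu\in W'$. So $W'$ contains $\nu\mu(s)$ for every $s\in A^*$, which proves the nontrivial inclusion.
\end{proof}

For the Thue--Morse word in base $\frac32$, much finer information on residue classes modulo powers of $2$ is obtained in \cite{CERS}. Lemma~\ref{lem:dense} is only qualitative, but it applies to every invertible representation.

For an infinite word $\mathbf a$, put $E(\mathbf a)=\langle\mu(u)\gamma\mid u\in\Pref(\mathbf a)\rangle_{\mathbb K}$.

\begin{theorem}\label{thm:inv}
Let $\mathbf x$ be computed by a minimal invertible representation of dimension $d$ over a field $\mathbb K$. The following assertions are equivalent.
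\begin{enumerate}
\item[(i)] The sequence $\mathbf x$ is $(\mathbb K,\frac pq)$-regular.
\item[(ii)] $E_\xi=\mathbb K^d$ for all $\xi\in\mathbb Z_q$.
\item[(iii)] $E(\mathbf a)=\mathbb K^d$ for all $\mathbf a\in D^{\mathbb N}$.
\item[(iv)] $E(z^\omega)=\mathbb K^d$ for all $z\in D^+$, where $z^\omega=zzz\cdots$.
\end{enumerate}
Moreover, if $p<2q$ and $T_{\mathbf x}(L)$ is $h$-linear, then $h\ge d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:series}, (ii) implies (i).

Assume (i), say that the tree is $h$-linear, and let $\mathbf a\in D^{\mathbb N}$. Let $u_j$ be the prefix of length $j$ of $\mathbf a$, and put $E=\langle\mu(u_j)\gamma\mid j<h\rangle_{\mathbb K}$. Take any word $s$ and let $y=u_hs$. No word of $L$ starts with a letter of $D$, so every $w$ with $wy\in L$ is non-empty and satisfies $T[w,|y|]=t_y$. An edge with a label in $D$ has no sibling, so the words of length less than $h$ in $t_y$ are $u_0,\ldots,u_{h-1}$. By \eqref{eq:deep}, there are constants $c_j$ such that
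$$\lambda\mu(w)\Bigl(\mu(y)\gamma-\sum_{j<h}c_j\,\mu(u_j)\gamma\Bigr)=0\qquad\text{whenever }wy\in L .$$
By Lemma~\ref{lem:dense} with $P=L$ and by minimality, these vectors $\lambda\mu(w)$ span the space of rows. Thus $\mu(u_h)\mu(s)\gamma\in E$ for every $s$. The vectors $\mu(s)\gamma$ span $\mathbb K^d$ and $\mu(u_h)$ is invertible, so $E=\mathbb K^d$. This proves (iii). It also proves that $h\ge d$ when $D$ is non-empty.

Assume (iii), and let $\nu$ be a row vector that annihilates $E_\xi$. If $T_\xi$ is dense, Lemma~\ref{lem:dense} with $y=\varepsilon$ gives $\nu\mu(w)\gamma=0$ for all $w\in A^*$, so $\nu=0$ by minimality. Otherwise, Lemma~\ref{lem:dich} provides $u\in T_\xi$ and $\mathbf a\in D^{\mathbb N}$ such that $\nu\mu(u)$ annihilates $E(\mathbf a)$. Then $\nu\mu(u)=0$, and again $\nu=0$. This proves (ii).

Clearly (iii) implies (iv). Suppose that (iii) fails, and let $N(\mathbf a)$ be the space of row vectors that annihilate $E(\mathbf a)$. Choose $\mathbf a=a_1a_2\cdots\in D^{\mathbb N}$ for which $N(\mathbf a)\neq\{0\}$ has the largest possible dimension, and put $N_j=N(a_{j+1}a_{j+2}\cdots)$. We have $N_j\,\mu(a_{j+1})\subseteq N_{j+1}$, and equality holds by maximality.

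Let $\mathbf b\in D^{\mathbb N}$ be a cluster point of the words $a_{j+1}a_{j+2}\cdots$. The space $E(\mathbf b)$ is spanned using finitely many prefixes of $\mathbf b$. So $N_j\subseteq N(\mathbf b)$ for infinitely many $j$, and equality holds by maximality. Take two such indices $i<j$ and put $z=a_{i+1}\cdots a_j$. Then $N_i\,\mu(z)=N_i$, and $N_i\,\mu(u)\gamma=\{0\}$ for every prefix $u$ of $z$. Hence $N_i$ annihilates $E(z^\omega)$, and (iv) fails.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $\mathbf x$ be as in Theorem~\ref{thm:inv}.
\begin{enumerate}
\item[(a)] If $p>2q$, then $\mathbf x$ is $(\mathbb K,\frac pq)$-regular.
\item[(b)] If $p=2q-1$, then $\mathbf x$ is $(\mathbb K,\frac pq)$-regular if and only if $\gamma$ is a cyclic vector of $\mu(q-1)$.
\item[(c)] For $\mathbb K=\mathbb Q$ and any base $\frac pq$, one can decide from the representation whether $\mathbf x$ is $(\mathbb Q,\frac pq)$-regular.
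\end{enumerate}
\end{corollary}

\begin{proof}
Items (a) and (b) are the cases $D=\emptyset$ and $D=\{q-1\}$ of (iii). For (c), run two searches in parallel. The first looks for $h$ such that, for every $y\in D^h$, the vectors $\mu(u)\gamma$ with $u$ a prefix of $y$ span $\mathbb Q^d$. By compactness, it succeeds exactly when (iii) holds. The second looks for $z\in D^+$ with $E(z^\omega)\ne\mathbb Q^d$. Each test is finite, since by the Cayley--Hamilton theorem the prefixes of $z^d$ suffice. This search succeeds exactly when (iv) fails.
\end{proof}

Condition (iii) is the pathwise observability of the switched linear system $(\mu(a))_{a\in D}$. Its decidability over the reals is due to Babaali and Egerstedt \cite{BE}, and a reduction to periodic switching, combined with two parallel searches, appears for systems with data losses in \cite{JKH}. What is new here is the equivalence of this condition with (i) and (ii).

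\begin{remark}\label{rem:hard}
Without invertibility, a decision procedure would have arithmetic consequences. In base $\frac32$, the words of $L\cap2\{0,1\}^*$ are the non-empty prefixes of a single infinite word $2\mathbf m$. The word $\mathbf m$ records the parities along the orbit of $1$ under $n\mapsto\lceil 3n/2\rceil$, and it is not eventually periodic \cite{AFS}. Let $x_w=1$ if $w\in2\{0,1\}^*0$, and $x_w=0$ otherwise. This sequence is computed by a finite automaton. We claim that it is $(\mathbb Q,\frac32)$-regular if and only if the runs of $1$'s in $\mathbf m$ are bounded.

If $1^h0$ occurs in $\mathbf m$, then some factor of height $h$ has a leaf with value $1$, while all its other levels carry $0$. So the tree is not $h$-linear. Conversely, suppose that $1^{h-1}$ does not occur in $\mathbf m$, with $h\ge4$, and let $u\in A^h$. Either $x_{wu}=0$ for all $w\neq\varepsilon$, or $u\in\{0,1\}^*0$ has a proper prefix $v$ ending with $0$, and then $x_{wu}=x_{wv}$ for all $w\ne\varepsilon$. At the root we use $x_{210}=1$. So the tree is $h$-linear.

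The normality conjecture of \cite{AEV} predicts that the runs are unbounded. We know of no proof of this.
\end{remark}

\subsection{Polynomial sequences}

In \cite{RS}, the sequence $(n^d)_{n\ge0}$ is proved to be regular in expanding bases, and for $d=2$ in base $\frac32$. It is conjectured there that $(n^d)_{n\ge0}$, and more generally every non-constant polynomial sequence, is regular in every rational base, with height $d+1$ expected for $n^d$. We prove the statement on $n^d$ and find all the exceptions among other polynomials.

Put $\beta=\frac pq$ and $\phi_a(X)=(pX+a)/q$. For $u=a_1\cdots a_j$, let $\phi_u=\phi_{a_j}\circ\cdots\circ\phi_{a_1}$. This affine map has slope $\beta^{j}$, and $\val(wu)=\phi_u(\val(w))$ whenever $wu\in L$. For $z\in D^+$, let $\theta_z\in\mathbb Q$ be the fixed point of $\phi_z$, and consider its cycle
$$O_z=\{\phi_u(\theta_z)\mid u\text{ is a prefix of }z\}.$$

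\begin{theorem}\label{thm:poly}
Let $\mathbb K$ be a field of characteristic zero and let $P\in\mathbb K[X]$ be a nonzero polynomial of degree $d$. The sequence $(P(n))_{n\ge0}$ is $(\mathbb K,\frac pq)$-regular if and only if none of $P,P',\ldots,P^{(d)}$ vanishes on a whole cycle $O_z$, $z\in D^+$.
\end{theorem}

\begin{proof}
Take the polynomials of degree at most $d$ as column vectors. Let $\mu(a)Q=Q\circ\phi_a$, let $\gamma=P$, and let $\lambda$ be evaluation at $0$. Then $\mu(u)Q=Q\circ\phi_u$, so this invertible representation computes $(P(n))_{n\ge0}$.

It is minimal. Indeed, the forms $\lambda\mu(w)$ include the evaluations at all non-negative integers. Padding $\rep(0),\ldots,\rep(d)$ with leading zeroes to a common length $j$, we find the polynomials $P(\beta^jX+i)$, $0\le i\le d$, among the $\mu(u)\gamma$. They form a basis, as one sees by taking finite differences in $i$.

Let $z\in D^+$ and $\theta=\theta_z$. The space $E(z^\omega)$ is the smallest $\mu(z)$-stable subspace containing the polynomials $P\circ\phi_u$, where $u$ runs through the prefixes of $z$. In the basis $(X-\theta)^k$, $0\le k\le d$, the map $\mu(z)$ is diagonal with pairwise distinct eigenvalues $\beta^{k|z|}$. So $E(z^\omega)$ is spanned by those $(X-\theta)^k$ that occur with a nonzero coefficient in one of these polynomials. By Taylor's formula,
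$$P\circ\phi_u=\sum_{k=0}^d\frac{\beta^{k|u|}}{k!}\,P^{(k)}(\phi_u(\theta))\,(X-\theta)^k .$$
Hence $E(z^\omega)$ is the whole space exactly when no $P^{(k)}$ with $k\le d$ vanishes on all of $O_z$. We conclude by Theorem~\ref{thm:inv}.
\end{proof}

\begin{example}
If $p>2q$, every polynomial sequence is regular. If $p=2q-1$, the only cycle is $\{-1\}$, and the condition is that none of $P,P',\ldots,P^{(d)}$ vanishes at $-1$. In base $\frac32$, for instance, $n^2+1$ is regular, whereas $n^2+2n$ and $n(n+1)/2$ are not. Whenever $p<2q$, the letter $z=p-q$ gives the cycle $\{-1\}$, so $(n+1)_{n\ge0}$ is not regular.
\end{example}

\begin{theorem}
Let $d\ge1$. In every rational base, the tree decorated by $(n^d)_{n\ge0}$ is $(\mathbb Q,d+1)$-linear. If $p<2q$, no smaller height is possible.
\end{theorem}

\begin{proof}
Let $t$ be a factor of height $d+1$. Since every node has a child with a nonzero label, $t$ contains a word $a_1\cdots a_d$ without zeroes. Let $u_j=a_1\cdots a_j$ for $0\le j\le d$. Then
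$$\phi_{u_j}(X)=\beta^j(X+\rho_j),\qquad\text{where }\rho_j=\sum_{i=1}^j\frac{a_i}{q\beta^i}.$$
The $\rho_j$ are pairwise distinct. By the Vandermonde argument already used in \cite{RS}, the $d+1$ polynomials $\phi_{u_j}(X)^d$ form a basis of the polynomials of degree at most $d$. So $\phi_u(X)^d$ is a linear combination of them for every $u\in t$. Evaluating at $X=\val(w)$ gives \eqref{eq:lin}.

The representation in the proof of Theorem~\ref{thm:poly} has dimension $d+1$, so the lower bound follows from Theorem~\ref{thm:inv}.
\end{proof}

\subsection{Counting occurrences}

Let $|w|_f$ denote the number of occurrences of a non-empty word $f$ in $w$. The sequence $(|\rep(n)|_f)_{n\ge0}$ is stated in \cite{RS} to be $\frac pq$-regular in all cases. Branchless paths impose a restriction here too.

\begin{prop}
The sequence $x_w=|w|_f$ is $(\mathbb Q,\frac pq)$-regular if and only if $p>2q$, or $p=2q-1$ and $f$ is a power of the letter $q-1$.
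\end{prop}

\begin{proof}
The condition says that $f\in a^+$ for every $a\in D$. Suppose that it holds. By Lemma~\ref{lem:dich}, every $T_\xi$ contains a word ending with $f$, and so does $L$. By Lemma~\ref{lem:class} and compactness, there is $h>|f|$ such that every factor of height $h$ contains a word $v$ of length less than $h$ ending with $f$. Let a prime denote deletion of the last letter. Then $x_{wv}-x_{wv'}=1$. For $|u|=h$, the difference $x_{wu}-x_{wu'}$ is $1$ if $u$ ends with $f$, and $0$ otherwise. So the tree is $h$-linear.

Now let $a\in D$ with $f\notin a^+$, and suppose that the tree is $h$-linear. Put $y=a^hf$, and consider the words $w$ ending with $a^{|f|}$ such that $wy\in L$. They all have the factor $t_y$, whose words of length less than $h$ are the powers $a^j$, $j<h$. They satisfy $x_{wa^j}=x_w$ and $x_{wy}=x_w+c$, where $c\ge1$ does not depend on $w$. By \eqref{eq:deep}, there is a constant $C$ with $x_w+c=Cx_w$, so $x_w$ takes a single value. But $L$ is dense, so $w$ may end with $f^ma^{|f|}$ for any $m$. This is a contradiction.
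\end{proof}

\section{Why the classical kernels fail}\label{sec:fail}

The example of the introduction already shows that $\frac32$-regular sequences do not form a module. The argument for closure in \cite{RS} would require the two summands to satisfy relations with the same coefficients. In fact closure fails in every base, including the expanding ones.

\begin{prop}\label{pro:sum}
In every rational base, there are two $(\mathbb Q,\frac pq)$-regular sequences, each taking finitely many values, whose sum is not $(\mathbb Q,\frac pq)$-regular.
\end{prop}

\begin{proof}
Let $\sigma_w$ and $x_w$ be the characteristic functions of $A^*10^*$ and $A^*10^*1$, respectively. Put $y_w=1+\sigma_w$ and $z_w=x_w-y_w$, so that $\mathbf x=\mathbf y+\mathbf z$. Since $x_w=1$ implies $\sigma_w=1$, neither $\mathbf y$ nor $\mathbf z$ takes the value $0$.

Let $\mathbf g$ be $\mathbf y$ or $\mathbf z$. If a word $u$ has a nonzero letter before its last position, then $g_{wu}$ is a nonzero constant that depends only on $u$. Every factor of height $3$ contains such a word $v$ of length $2$. Hence, for $u\in A^3$ not of the form $00a$, the value $g_{wu}$ is a fixed multiple of $g_{wv}$. For $u=00a$, it is an affine function of $\sigma_w$, and therefore a fixed combination of $g_{wv}$ and $g_{w0}=\pm(1+\sigma_w)$. So both trees are $3$-linear.

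Now let $h\ge1$ and $u=0^{h-1}1$. Since $L$ is dense and prefix-closed, there are words $w$ ending with $10$ and $w'$ ending with $20$ such that $wu,w'u\in L$. Both have the factor $t_u$, and $x_w=x_{w'}=0$. For a non-empty $v\in t_u$, the values $x_{wv}$ and $x_{w'v}$ can differ only if $v=0^j1$ for some $j$. If $j<h-1$, this word is not in $t_u$, because $0^j0\in t_u$ and $0\not\equiv1\pmod q$. So the two decorated factors agree on all levels less than $h$, while $x_{wu}=1$ and $x_{w'u}=0$. Thus $T_{\mathbf x}(L)$ is not $h$-linear.
\end{proof}

Several candidate kernels are tested and discarded in \cite{RS}. The next statement rules them all out at once. It also explains why Theorem~\ref{thm:kernel} needs a ring of scalars as large as $\mathcal A_L$.

\begin{corollary}
Let $R$ be a Noetherian ring and let $(\Phi_i)_{i\in I}$ be a family of additive maps from $\mathbb Q^{\mathbb N}$ to an $R$-module. The set of sequences $\mathbf x$ for which $\langle\Phi_i(\mathbf x)\mid i\in I\rangle_R$ is finitely generated is not the set of $(\mathbb Q,\frac pq)$-regular sequences.
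\end{corollary}

\begin{proof}
The module attached to $\mathbf y+\mathbf z$ is contained in the sum of those attached to $\mathbf y$ and $\mathbf z$. As $R$ is Noetherian, the first set is closed under addition. By Proposition~\ref{pro:sum}, the second one is not.
\end{proof}

Finally, \cite{RS} ends by asking whether a recognizable series can have support $L_{\frac pq}$. Over a field, a negative answer can be drawn from the pumping lemma for supports \cite[Chapter~3]{BR} and the iteration property of \cite{MS}. We give a direct argument that covers all commutative semirings.

\begin{theorem}
Over a commutative semiring, every recognizable series whose support is contained in $L_{\frac pq}$ has finite support.
\end{theorem}

\begin{proof}
We first reduce to a Noetherian ring. Replace the entries of a linear representation by indeterminates $\mathbf X$. The given series is the image of the resulting series under a semiring morphism $\pi$ defined on $\mathbb N[\mathbf X]$. Put $Z=\pi^{-1}(0)$. The set $J=Z-Z$ of differences is an ideal of $\mathbb Z[\mathbf X]$. Moreover $J\cap\mathbb N[\mathbf X]=Z$, since $g+g_1=g_2$ with $g\in\mathbb N[\mathbf X]$ and $g_1,g_2\in Z$ implies $\pi(g)=0$. So the corresponding series over the Noetherian ring $\mathbb Z[\mathbf X]/J$ has the same support. Let $(\lambda,\mu,\gamma)$ be its representation.

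Suppose that the support is infinite. By K\"onig's lemma, there are distinct non-empty words $w_1,w_2,\ldots\in L$ such that each map $f_j:u\mapsto\lambda\mu(w_ju)\gamma$ has infinite support. This support lies in $T[w_j]$. For $i\ne j$, the integers $\val(w_i)$ and $\val(w_j)$ are incongruent modulo large powers of $q$, so $T[w_i]\cap T[w_j]$ is finite by Lemma~\ref{lem:class}. Hence $f_j$ is not a linear combination of $f_1,\ldots,f_{j-1}$. The row vectors $\lambda\mu(w_j)$ thus generate a strictly increasing chain of submodules of a Noetherian module, which is impossible.
\end{proof}

This is why the representations of Section~\ref{sec:series} must be left free outside the numeration language. It remains open whether $\frac pq$-regularity is decidable for arbitrary linear representations over $\mathbb Q$, or even for the $\frac pq$-automatic sequences of \cite{RS2}.

\end{document}
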